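# A direct proof of the Bergman and Szegö estimates on geometrically separated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. Charpentier and Y. Dupain obtained sharp estimates for the Bergman kernel and for the Bergman and Szegö projections of completely geometrically separated domains. We give a short proof which uses neither the $\bar\partial$-Neumann operator nor subelliptic estimates. The kernel is estimated by Hörmander's theorem, with weights that are variable powers of the distance to the boundary. The Szegö projection is reduced to the Bergman kernel by an integration by parts. We also give a new construction of adapted pluri-subharmonic functions for strongly extremal bases, and we obtain the local Szegö estimates without an auxiliary domain.

## 1. Introduction

Sharp estimates for the Bergman and Szegö projections near a point of finite type rest on a description of the non-isotropic geometry of the boundary. In $\mathbb C^2$ this was achieved by D. Catlin [Cat89] and by A. Nagel, J.-P. Rosay, E. M. Stein and S. Wainger [NRSW89]. Convex domains were treated by J. McNeal and E. M. Stein [McN94, MS94, MS97]. For a locally diagonalizable Levi form, C. Fefferman, J. J. Kohn and M. Machedon [FKM90] obtained Hölder estimates with a small loss, and sharp global estimates were proved in [CD06a, CD06b].

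In [CD14], P. Charpentier and Y. Dupain brought these cases under one hypothesis, complete geometric separation. Their main result is that it implies the sharp estimates for the Bergman kernel and for both projections. They also showed that strongly extremal bases imply this hypothesis, and that such bases give local estimates for the Szegö projection.

Their proof first builds coordinates and pluri-subharmonic functions by long inductions. It then uses Catlin's subelliptic estimates [Cat87] and the Kohn–Nirenberg theory [KN65], uniformly on rescaled domains, followed by the theory of non-isotropic smoothing operators. The local result also needs a subdomain which is again completely geometrically separated. B. Street [Str20] has since derived the scaling maps from a quantitative Newlander–Nirenberg theorem. Later work on local estimates [KR14, HHL26] still relies on regularity for the $\bar\partial$-Neumann problem.

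We prove these theorems (Theorems 5.1, 6.1, 6.3 and 6.4 of [CD14]) from the definitions. There are four simplifications.

1. The adapted coordinates are the polynomials dual to the ordered monomials in the vector fields. The viewpoint of rescaled frames comes from [NSW85, Str20].
2. The pluri-subharmonic functions are obtained by compactness from a model whose Levi form is exactly diagonal. On the model we use the stratification argument of Catlin [Cat84] and N. Sibony [Sib87].
3. Uniform local regularity follows from Hörmander's theorem and an absorption. This combines S. Bell's operator [Bel81] with the twisting argument of Donnelly–Fefferman [DF83] and Berndtsson–Charpentier [BC00]. Cut-offs cost only a logarithm, as in [Koh02]. The passage to the kernel is a variant of N. Kerzman's duality argument [Ker72].
4. The derivatives of the Szegö projection satisfy an identity of Kerzman–Stein type [KS78] whose error term is smoothing. A different comparison of the two projections is due to K. Koenig [Koe07].

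## 2. Notations and organization of the paper

Let $\Omega=\{\rho<0\}\subset\mathbb C^n$ be a smooth bounded pseudo-convex domain, with $|\nabla\rho|=1$ on $\partial\Omega$. Put $d=-\rho$ and $\rho_j=\partial\rho/\partial Z_j$, where $Z$ denotes the canonical coordinates. Let $N$ be the complex normal field, with $N\rho=1$. The flow of $\operatorname{Re}N$ gives coordinates $z=(x,t)$ near $\partial\Omega$, with $x=\pi(z)\in\partial\Omega$ and $t=d(z)$. We regard $\partial\bar\partial\varphi$ as a hermitian form. Pseudo-convexity gives, near $\overline\Omega$,
$$\partial\bar\partial\rho(\xi)\ge-C\big(|\rho||\xi|^2+|\partial\rho(\xi)||\xi|\big).\tag{2.1}$$

Fix $p_0\in\partial\Omega$ and a smooth basis of the $(1,0)$ fields annihilating $\rho$ in a neighborhood $V$ of $p_0$. Let $E_0$ be its span over the constants. We identify $E=E_0\oplus\mathbb CN$ with the $(1,0)$ tangent space at each point of $V$. A *list* $\mathcal L$ is a product of $|\mathcal L|$ vector fields.

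Fix an integer $M\ge2$ and put $\varepsilon=1/M$. For $L\in E_0$, let $c_{LL}=\partial\bar\partial\rho(L)$ and
$$F(L,q,\delta)=2\sum_{|\mathcal L|\le M-2}\left|\frac{\mathcal Lc_{LL}(q)}{\delta}\right|^{2/(|\mathcal L|+2)},\qquad F(L+bN,q,\delta)=F(L,q,\delta)+\frac{|b|^2}{\delta^2},$$
the lists being made of $L$ and $\bar L$. The weight $F$ is homogeneous of degree 2 on $E$, it is $O(\delta^{-2}|L|^2)$, and
$$\lambda^{-2\varepsilon}F(L,q,\delta)\le F(L,q,\lambda\delta)\le\lambda^{-2}F(L,q,\delta),\qquad0<\lambda\le1.\tag{2.2}$$

Constants never depend on the base point or on $\delta$. Neighborhoods of $p_0$ and the upper bound for $\delta$ are reduced when necessary. For cut-off functions, $\chi\prec\chi'$ means that $\chi'=1$ near $\operatorname{supp}\chi$.

Besides classical facts on Sobolev, Lipschitz and Hardy spaces [Ste70, Ste72, Tri83], we use two theorems.

**(H)** (Hörmander [Hör65], in the form of [Dem82].) Let $\varphi$ be pluri-subharmonic in $\Omega$, with $\partial\bar\partial\varphi\ge\Theta\ge0$ in the sense of currents and $\Theta$ locally bounded. If $\beta$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial v=\beta$ has a solution with $\int|v|^2e^{-\varphi}\le\int|\beta|^2_\Theta e^{-\varphi}$, provided the right side is finite.

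**(K)** (Kohn [Koh73].) For each integer $m\geq 0$, every $\bar\partial$-closed $(0,1)$-form $\beta$ in $W^m(\Omega)$ equals $\bar\partial v$ for some $v$ with $\|v\|_{W^m}\le C_m\|\beta\|_{W^m}$.

Theorem (K) is needed only for the Szegö projection.

Section 3 constructs the coordinates, and Section 4 the structure of homogeneous space. Section 5 constructs the pluri-subharmonic functions. Section 6, which does not use Theorem 5.1 except in the last assertion of Theorem 6.3, states and proves the estimates.

## 3. Extremal bases

### 3.1. Definition

**Definition 3.1** ([CD14]). Let $L_1,\dots,L_{n-1}$ be unit vectors of $E_0$ whose determinant has modulus at least $1/K$. Put $L_n=N$ and $F_i=F(L_i,p,\delta)$. For a list $\mathcal L$ of the $L_i,\bar L_i$, let $F^{\mathcal L/2}$ be the product of the corresponding $F_i^{1/2}$. The basis is *extremal* at $(p,\delta)$ if the following conditions hold.

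- **EB$_1$.** $K^{-1}\sum|a_i|^2F_i\le F(\sum a_iL_i,p,\delta)\le K\sum|a_i|^2F_i$.
- **EB$_2$.** Let $i,j<n$ and $k\le n$. If $a$ is the coefficient of $L_k$ or $\bar L_k$ in a bracket of $L_i$ or $\bar L_i$ with $L_j$ or $\bar L_j$, then $F_k^{1/2}|\mathcal La(p)|\le KF^{\mathcal L/2}F_i^{1/2}F_j^{1/2}$ for $|\mathcal L|\le M$.

We write $c_{ij}=\partial\bar\partial\rho(L_i,\bar L_j)$ for $i,j<n$. This is the coefficient of $N$ in $[L_i,\bar L_j]$.

### 3.2. Adapted coordinates

Given an extremal basis at $(p,\delta)$, with $p\in\partial\Omega$, put
$$r_i=\min(F_i^{-1/2},\delta^\varepsilon),\qquad X_i=r_iL_i,\qquad s=d/\delta.$$
Then $r_n=\delta$ and $\delta\lesssim r_i\le\delta^\varepsilon$.

**Proposition 3.1.** *There are holomorphic coordinates $z$, centered at $p$ and defined on a neighborhood of fixed size, which are bounded in every $C^k$ together with their inverse, and which have the following property. Put $\zeta_i=z_i/r_i$ and $B=B(p,\delta)=\{|\zeta|<c\}$, with $c$ a small constant. Then, on $2B$:*

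1. *the matrix of the $X_i$ in the basis $\partial/\partial\zeta_j$ is within $1/2$ of the identity, $|s|\le1$, and $|\partial s/\partial\zeta_n+1|\le1/2$;*
2. *this matrix, the function $s$ and the functions $r_ir_jc_{ij}/\delta$ have bounded $\zeta$-derivatives of all orders.*

*Proof.* Here lists are made of the $X_i,\bar X_i$. Let $\mathfrak B$ be the set of points reached from $p$, in time at most 1, by curves with velocity $\sum(a_iX_i+\bar a_i\bar X_i)$, $|a|\le1$. Integration along these curves gives, for each $m$,
$$\sup_{\mathfrak B}|f|\lesssim\max_{|\mathcal L|<m}|\mathcal Lf(p)|+\max_{|\mathcal L|=m}\sup_{\mathfrak B}|\mathcal Lf|.\tag{3.1}$$

Call $f$ *tame* if every $\mathcal Lf$ is bounded on $\mathfrak B$, uniformly in $(p,\delta)$. Tame functions form an algebra stable under the $X_i,\bar X_i$. Suppose that $\delta f$ is bounded in every $C^k(V)$. Since $r_i\le\delta^{1/M}$, $\mathcal Lf$ is bounded for $|\mathcal L|\ge M$. By (3.1), such an $f$ is tame as soon as $\mathcal Lf(p)$ is bounded for $|\mathcal L|<M$.

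The coefficients of the brackets of the $X_i,\bar X_i$ have the form $r_ir_jr_k^{-1}a$. If $i=n$, $j=n$ or $r_k=\delta^\varepsilon$, the factor $r_ir_j/r_k$ is bounded. Otherwise EB$_2$ gives the required bounds at $p$. These coefficients, among them the $r_ir_jc_{ij}/\delta$, are therefore tame. So is $s$, because $X_is=-\delta_{in}$.

Write $L^\mu=L_1^{\mu_1}\cdots L_n^{\mu_n}$. On holomorphic polynomials of degree at most $M$, the map $h\mapsto(L^\mu h(p))_{|\mu|\le M}$ is block triangular. Its diagonal blocks are symmetric powers of the matrix $(L_i(p))$, so its inverse is bounded. Define $z_j$ by
$$L^\mu z_j(p)=1\ \text{ if }\mu=e_j,\qquad L^\mu z_j(p)=0\ \text{ otherwise}.$$
By commutation, every list is a combination, with tame coefficients, of ordered lists $X^\mu\bar X^\nu$ of no greater length. Since $\zeta_j$ is holomorphic, $X^\mu\bar X^\nu\zeta_j(p)$ is $0$ or $1$ when $|\mu|+|\nu|\le M$. Thus $\zeta_j$ is tame.

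The matrix $(X_i\zeta_j)$ is tame and equals the identity at $p$. It therefore stays close to the identity along the curves above when $|a|$ is small. By a continuity argument, each short ray from $\zeta=0$ is such a curve. Hence $2B\subset\mathfrak B$ for small $c$, and on $2B$ the $\partial/\partial\zeta_j$ are combinations of the $X_i$ whose coefficients have bounded $X$-derivatives. Tame functions thus have bounded $\zeta$-derivatives. This gives (2), and then (1). ∎

We call $B(p,\delta)$ a *chart*, and we put $\omega=|d\zeta|^2$.

## 4. Geometrically separated domains

### 4.1. Definition and size of the weights

**Definition 4.1** ([CD14]). The domain is *geometrically separated* at $p_0$ if the 1-type of $p_0$ is less than $M$ and if, for some $K$, the space $E_0$ has an extremal basis at $(p,\delta)$ for all $p\in\partial\Omega$ near $p_0$ and all small $\delta$.

We assume this from now on.

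**Proposition 4.1.** *Near $p_0$ we have $F(L,q,\delta)\gtrsim\delta^{-2\varepsilon}|L|^2$. After reducing $c$,*
$$F(L,q,\delta)\simeq\omega(L(q))\qquad(L\in E,\ q\in2B(p,\delta)).\tag{4.1}$$

*Proof.* Suppose that $F(L,p_0,\delta)=0$ for some $L\ne0$, a condition which does not depend on $\delta$. By EB$_1$, for each $\delta$ some $F_i$ vanishes at $p_0$, so that $r_i=\delta^\varepsilon$. By Proposition 3.1, the derivatives of order $k$ of $\rho$ along the $z_i$-axis are $O(\delta^{1-k/M})$ at $p_0$. As $\delta\to0$, a subsequence of these axes converges to a regular holomorphic curve with order of contact at least $M$. This is impossible. Compactness of the unit sphere of $E_0$ now gives the first assertion, and hence $r_i\simeq F_i^{-1/2}$.

For $|b|=1$, the functions $F(\sum b_iX_i,\cdot,\delta)$ are equicontinuous in $\zeta$, by Proposition 3.1. They are $\simeq1$ at $p$, by EB$_1$. This gives (4.1). ∎

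### 4.2. Structure of homogeneous space

Let $\operatorname{dist}_\delta$ be the path distance in $V$ for the length element $F(\cdot,\cdot,\delta)^{1/2}$. For $x,y\in\partial\Omega$ near $p_0$, put
$$\gamma(x,y)=\inf\{\delta:\operatorname{dist}_\delta(x,y)\le1\},\qquad\mathcal V(x,\delta)=\prod_{i=1}^nF(L_i,x,\delta)^{-1},$$
where $(L_i)$ is extremal at $(x,\delta)$. The following facts result from (2.2) and Proposition 4.1.

- We have $\operatorname{dist}_{\lambda\delta}\ge\lambda^{-\varepsilon}\operatorname{dist}_\delta$ for $\lambda\le1$. Hence $\gamma^\varepsilon$ satisfies the triangle inequality. Also $|x-y|\lesssim\gamma(x,y)^\varepsilon$.
- On $\partial\Omega$, the chart $B(x,\delta)$ lies between two $\gamma$-balls of radii $\simeq\delta$. So $\gamma$ is equivalent to the pseudo-distance of [CD14].
- The $\gamma$-ball of center $x$ and radius $\delta$ has area $\simeq\mathcal V(x,\delta)/\delta$. Moreover $\mathcal V(x,2\delta)\simeq\mathcal V(x,\delta)$, since $\mathcal V^{-1}$ is comparable to the determinant of a hermitian form equivalent to $F$. Thus area is doubling.
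- If $t\le\delta$ and $\gamma(x,y)\le\delta$, then for large $A$ the point $(y,t)$ lies in $B(x,A\delta)$, with $|\zeta|\lesssim A^{-\varepsilon}$.

## 5. Adapted pluri-subharmonic functions

### 5.1. Definitions and statement

**Definition 5.1** ([CD14]). The domain is *completely geometrically separated* at $p_0$ if, moreover, for each small $\delta$ there is a $C^3$ pluri-subharmonic function $H_\delta$ on $\Omega$, with $|H_\delta|\le1$, such that at the points $q\in\Omega$ near $p_0$ with $d(q)\le2\delta$:

1. $\partial\bar\partial H_\delta(L)\gtrsim F(L,q,\delta)$ for $L\in E$;
2. $|\mathcal LH_\delta|\lesssim\prod_{L\in\mathcal L}F(L,q,\delta)^{1/2}$ for lists of at most three fields of $E\cup\bar E$.

An extremal basis is *$\alpha$-strongly extremal* if $|\mathcal Lc_{ij}(p)|\le\alpha\delta F^{\mathcal L/2}F_i^{1/2}F_j^{1/2}$ for $i\ne j$ and all lists of at most $M-2$ fields $L_k,\bar L_k$, $k<n$.

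**Theorem 5.1.** *There is $\alpha_0>0$, depending only on the constants of Propositions 3.1 and 4.1, such that if all the extremal bases are $\alpha_0$-strongly extremal, then $\Omega$ is completely geometrically separated at $p_0$.*

By (2.1), we can fix $C_0$ so that $\Xi=\partial\bar\partial(e^{\rho/\delta}+C_0|Z|^2)$ is non-negative on $\Omega$ and on all charts of scale $\delta$. The theorem follows from a local result.

**Proposition 5.1.** *For each $\lambda$ there are $\alpha_0,\delta_0,A>0$ with the following property. If $\delta\le\delta_0$ and the basis at $(p,\delta)$ is $\alpha_0$-strongly extremal, there is a real function $b$ on $\overline B$ with $|b|\le1$, $\|b\|_{C^3}\le A$ in the variable $\zeta$, and $\partial\bar\partial b+A\Xi\ge\lambda\omega$.*

*Proof of Theorem 5.1.* Fix a cut-off $\theta(\zeta)$ supported in $B$ and equal to 1 on $\frac12B$. Choose $\lambda$ with $\lambda\omega+4\partial\bar\partial\theta\ge\omega$. Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,-1]$ and $\psi'(1)=1$. Then $h=\psi(b+4\theta-2)$ has compact support in $B$, and
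$$\partial\bar\partial h\ge\psi'(b+4\theta-2)\,(\omega-A\Xi).$$
The factor $\psi'$ is bounded, and it is at least 1 on $\frac12B$.

Take a maximal $c'\delta$-separated family of boundary points $p_\nu$ near $p_0$, with $c'$ small. By Section 4.2, their charts have bounded overlap, and the half charts cover the strip $d\le c'\delta$ near $p_0$. For a large constant $A'$, the function
$$\sum_\nu h_\nu+A'(e^{\rho/\delta}+C_0|Z|^2)$$
is therefore bounded and pluri-subharmonic on $\Omega$. By (4.1), it satisfies (1) and (2) in that strip. It remains to normalize it and to replace $\delta$ by $2\delta/c'$. ∎

### 5.2. Proof of Proposition 5.1

Suppose that the proposition fails along a sequence of charts, with $\alpha,\delta\to0$ and $A\to\infty$. After extraction, $\rho/\delta$ and the $X_i$ converge in $C^\infty(\overline B)$ to a function $r$ and a frame, still denoted $X_i$. Also $\Xi\to\partial\bar\partial e^r\ge0$. It suffices to find a smooth $b$ on $\overline B$ with $|b|<1$ and
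$$\partial\bar\partial b(\xi)>\lambda\omega(\xi)\quad\text{for every non-zero null vector }\xi\text{ of }\partial\bar\partial e^r.\tag{5.1}$$
Indeed, $\partial\bar\partial b+A\,\partial\bar\partial e^r>\lambda\omega$ then holds for some $A$. This strict inequality persists far enough along the sequence, which is a contradiction.

Let $\varpi$ be the closed 2-form $\partial\bar\partial r$. For $i\ne j$, apply (3.1) to $r_ir_jc_{ij}/\delta$, with $m=M-1$. The lists of length $M-1$, and those containing $X_n$ or $\bar X_n$, contribute $O(\delta^\varepsilon)$. The others contribute $O(\alpha)$. Moreover $\partial\bar\partial(\rho/\delta)(X_n,\bar X_j)=O(r_j)$ for all $j$. Hence
$$\varpi(X_i,\bar X_j)=c_i\delta_{ij},\qquad c_n=0.$$
Since $X_ir=\delta_{in}$, the null vectors at $q$ are spanned by the $X_i$ with $i\in I(q)=\{i<n:c_i(q)=0\}$.

For $i<n$, let $l_i(q)$ be the least length of a list of $X_i,\bar X_i$ with $\mathcal Lc_i(q)\ne0$. By (4.1), $l_i\le M-2$. For $i\in I(q)$ we can choose $\varphi_i$, the real or imaginary part of some $\mathcal Lc_i$ with $|\mathcal L|=l_i(q)-1$, such that $X_i\varphi_i(q)\ne0$.

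**Lemma 5.1.** *We have $X_j\varphi_i(q)=0$ for distinct $i,j\in I(q)$.*

*Proof.* Fix $i$. Let $\mathcal J_a$ be the ideal of smooth functions generated by the $c_j$, $j\in I(q)\setminus\{i\}$, and by the $\mathcal Lc_i$, where $\mathcal L$ is a list of at most $a$ fields $X_i,\bar X_i$. Say that a field $Y$ has *class $a$* if it has no component on $X_i,\bar X_i$ and if $\varpi(Y,\cdot)$ takes its values in $\mathcal J_a$.

Let $T$ be $X_i$ or $\bar X_i$, and let $Y$ have class $a$. Since $\varpi$ is closed,
$$\sum_{\rm cyclic}Y_1\varpi(Y_2,Y_3)=\sum_{\rm cyclic}\varpi([Y_1,Y_2],Y_3).$$
We apply this identity to three triples.

- The triple $(T,X_j,\bar X_j)$, $j\in I(q)\setminus\{i\}$, gives $Tc_j\in\mathcal J_0$. Hence $T\mathcal J_a\subset\mathcal J_{a+1}$.
- The triple $(Y,X_i,\bar X_i)$ gives $Yc_i\in\mathcal J_a$.
- The triple $(Y,T,T')$, with $T'$ a field of the frame of index different from $i$, gives $\varpi([Y,T],T')\in\mathcal J_{a+1}$. Hence, modulo $X_i$ and $\bar X_i$, the field $[Y,T]$ has class $a+1$.

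From $YTg=TYg+[Y,T]g$ we get, by induction on $|\mathcal L|$, that $Y\mathcal Lc_i\in\mathcal J_{a+|\mathcal L|}$. The fields $X_j,\bar X_j$ have class 0, and all elements of $\mathcal J_{l_i(q)-1}$ vanish at $q$. ∎

The $l_i$ are upper semi-continuous, so the sets $\Sigma_m=\{\sum l_i\ge m\}\subset\overline B$ are compact. They are empty for large $m$. We obtain (5.1) at the points of $\Sigma_m$ by downward induction on $m$.

Suppose that $b$ works on $\Sigma_{m+1}$. The unit null vectors over $\Sigma_m$ at which (5.1) fails form a compact set, which lies over $\Sigma_m\setminus\Sigma_{m+1}$. Near a point $q\in\Sigma_m\setminus\Sigma_{m+1}$, all the $l_i$ are constant on $\Sigma_m$, so the $\varphi_i$ vanish on $\Sigma_m$. Multiply $\sum_{i\in I(q)}\varphi_i^2$ by a non-negative cut-off near $q$. The product vanishes to second order on $\Sigma_m$ and has a non-negative complex hessian there. By Lemma 5.1, this hessian is positive on the null vectors at $q$.

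A finite sum $\beta$ of such products has a positive hessian on the whole compact set above. At the points of $\Sigma_m$, the function $\eta\tanh(t\beta/\eta)$ has hessian $t\,\partial\bar\partial\beta$. Adding it to $b$, with $t$ large and $\eta$ small, completes the induction. Finally, $\Sigma_0=\overline B$. ∎

## 6. Applications to complex analysis

### 6.1. Statements of the results

Let $K_B$ be the Bergman kernel, and let $P_B,P_S$ be the Bergman and Szegö projections. We write $L^p_\sigma$ for the Sobolev spaces and $\Lambda_\alpha$ for the Lipschitz spaces. For $\alpha<1/M$, a function of $\Lambda_\alpha$ belongs to the non-isotropic space $\Gamma_\alpha$ if, locally near the boundary,
$$|u(z)-u(w)|\lesssim\big(\gamma(\pi z,\pi w)+|d(z)-d(w)|\big)^\alpha.$$

**Theorem 6.1.** *Let $\Omega$ be completely geometrically separated at $p_0$. For $z,w\in\Omega$ near $p_0$, put $\tau=d(z)+d(w)+\gamma(\pi z,\pi w)$. Then:*

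1. *$K_B(z,z)\simeq\mathcal V(\pi z,d(z))^{-1}$;*
2. *for all lists $\mathcal L,\mathcal L'$ of fields of $E\cup\bar E$, with constants depending on their lengths,*
$$|\mathcal L_z\mathcal L'_wK_B(z,w)|\lesssim\mathcal V(\pi z,\tau)^{-1}\prod_{L\in\mathcal L\cup\mathcal L'}F(L,\pi z,\tau)^{1/2}.$$

**Theorem 6.2.** *Let $\Omega$ be completely geometrically separated at every boundary point. Then $P_B$ (on $\Omega$) and $P_S$ (on $\partial\Omega$) are bounded on $L^p_\sigma$ for $1<p<\infty$ and $\sigma\ge0$, and on $\Lambda_\alpha$ for $\alpha>0$. For $0<\alpha<1/M$, they map $\Lambda_\alpha$ continuously into $\Gamma_\alpha$.*

**Theorem 6.3.** *Let $\Omega$ be completely geometrically separated at $p_0$, and let $f\in L^2(\partial\Omega)$. If $f$ is in $L^p_\sigma$ near $p_0$ $(1<p<\infty,\ \sigma\ge0)$, or in $\Lambda_\alpha$ near $p_0$ $(\alpha>0)$, then so is $P_Sf$. In the second case, if $\alpha<1/M$, then $P_Sf$ is in $\Gamma_\alpha$ near $p_0$. In particular, this holds under the hypothesis of Theorem 5.1.*

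### 6.2. Uniform local regularity

Fix a chart $B=B(p,\delta)$, and write $\mathcal V=\mathcal V(p,\delta)$. Let $\Phi$ be the multiple of $\sum_{k\ge0}2^{-k\varepsilon}(1+H_{2^{-k}\delta})$ which is normalized by $\sup\Phi=1$ when every $H$ equals 1, so that $0\le\Phi\le1$. It is pluri-subharmonic on $\Omega$. Keeping only the term with $2^{-k-1}<s\le2^{-k}$, and using (2.2) and (4.1), we get
$$\partial\bar\partial\Phi\gtrsim s^{-\varepsilon}\omega\quad\text{on }\Omega\cap B.\tag{6.1}$$

**Lemma 6.1.** *Fix $a,b\ge0$, $0<\eta<1$, and cut-offs $\theta_0,\theta_1$ in $B$. Put $\ell_t(s)=\log^+\frac{s_0}{s+t}$ and*
$$\psi=a\theta_0^2\,\ell_{t_0}(s)+b\theta_1^2\,\ell_{t_1}(s),\qquad\varphi=\psi+\eta\Phi.$$
*If the constant $s_0$ is small enough, then for all $t_0,t_1\ge0$ the function $\varphi$ is pluri-subharmonic on $\Omega$, and on $\Omega\cap B$*
$$\partial\bar\partial\varphi\ge\Theta:=(1-\eta)\big(a\theta_0^2(\ell'_{t_0})^2+b\theta_1^2(\ell'_{t_1})^2\big)|\partial s|^2+c\eta s^{-\varepsilon}\omega.$$

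*Proof.* The function $\ell=\ell_t$ is convex and decreasing, $\ell''\ge(\ell')^2$ as measures, and $s|\ell'|\le1$. Dividing (2.1) by $\delta$, we get, for $\omega(\xi)=1$,
$$\partial\bar\partial(\theta^2\ell)(\xi)\ge\theta^2(\ell')^2|\partial s(\xi)|^2-C\theta|\ell'||\partial s(\xi)|-C(\ell+s|\ell'|).$$
The right side is at least
$$(1-\eta)\theta^2(\ell')^2|\partial s(\xi)|^2-C_\eta(1+\ell_0)\mathbf 1_{s<s_0}.$$
The last term is $O((s_0/s)^\varepsilon)$. For small $s_0$, it is absorbed by $\eta\Phi$, by (6.1). ∎

We also need Bell's identity. Let $Y$ be a $(1,0)$ field with $Ys=1$ on the support of $f$, and let $Y^t$ be its transpose. For $h$ holomorphic we have $Y(s^{j+1}\bar h)=(j+1)s^j\bar h$. Integrating by parts $k$ times gives
$$\int_\Omega f\bar h=\frac1{k!}\int_\Omega s^k\big((Y^t)^kf\big)\,\bar h.\tag{6.2}$$
A cut-off near $s=0$ justifies this when $h$ and the functions $s^j(Y^t)^jf$, $j\le k$, are in $L^2$.

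**Proposition 6.1.** *Let $U\subset B$ be a $\zeta$-ball of radius $r$ centered at $z\in\Omega$. If $u\in L^2(\Omega)$ is orthogonal to the Bergman space $A^2(\Omega)$ and holomorphic in $\Omega\cap U$, then*
$$|\partial_\zeta^\mu u(z)|\le C_{\mu,r}\,\mathcal V^{-1/2}\|u\|.$$

*Proof.* Divide Lebesgue measure by $\mathcal V$. Its density in $\zeta$ is then bounded below and has bounded derivatives. Assume that $\|u\|=1$, and write $\partial_n=\partial/\partial\zeta_n$. We prove by induction on $k\ge0$ that, for every concentric ball $U'\Subset U$,
$$\int_{\Omega\cap U'}s^{k-3/4}|\partial_n^ku|^2\lesssim1.\tag{6.3}$$
This suffices. Indeed, Cauchy's estimates then give $|\partial^\mu\partial_n^ku|\lesssim s^{-k/2-n-|\mu|}$ on a smaller ball. Take $k>2(n+|\mu|)$, and integrate $k$ times along the segment of length $r/4$ issued from $z$ in the direction $-\operatorname{Re}\zeta_n$. The integrals converge, and $s\gtrsim1$ at the end of the segment, where Cauchy's estimates apply to $u$.

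*Step 1: a function orthogonal to $A^2$.* Put
$$(a,b)=(0,\tfrac34)\ \text{ if }k=0,\qquad(a,b)=(k-\tfrac14,1)\ \text{ if }k\ge1.$$
Thus $2k-a-b=k-\frac34$. Choose cut-offs $\theta_1\prec\chi_1\prec\theta_0\prec\chi_0$ in $U$, with $\theta_1=1$ on $U'$. With $Y=(\partial_ns)^{-1}\partial_n$, set
$$f=(1-\chi_0)u+\frac{s^k}{k!}(Y^t)^k(\chi_0u).$$
By Cauchy's estimates and (6.2), $\|f\|\lesssim1$ and $f\perp A^2(\Omega)$. On $\operatorname{supp}\theta_0$ we have $f=s^k\sum_{j\le k}a_j\partial_n^ju$, where the $a_j$ have bounded derivatives and $|a_k|\gtrsim1$. Put
$$m=s^k\sum_{j\le k}|\partial_n^ju|,\qquad m'=s^k\sum_{j<k}|\partial_n^ju|.$$
The induction hypothesis, with Cauchy's estimate applied to $\partial_n^{k-1}u$, gives
$$\int_{\Omega\cap\operatorname{supp}\chi_0}\big(s^{-a}m^2+s^{-a-b}(m')^2\big)\lesssim1.\tag{6.4}$$
For $k=0$ this is just $\|u\|=1$.

*Step 2: Hörmander's theorem.* Take the weights of Lemma 6.1, with $\eta=1/100$, $t_0=0$ and $0<t_1<s_0/2$. The constants below do not depend on $t_1$. Put
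$$g=\chi_1fe^\psi,\qquad J=\int g\bar f=\int\chi_1|f|^2e^\psi.$$
By (6.4), $J$ is finite. Since $\theta_1=0$ wherever $\chi_1\ne1$, we also have $\int|f|^2e^\varphi\le e^\eta(J+C)$. We claim that
$$\Big|\int g\bar f\Big|^2\le\int|\bar\partial g|^2_\Theta e^{-\varphi}\cdot\int|f|^2e^\varphi.\tag{6.5}$$

If $\varphi$ is bounded and $g\in L^2$, solve $\bar\partial v=\bar\partial g$ by (H). Then $g-v\in A^2(\Omega)$, so $\int g\bar f=\int v\bar f$, and (6.5) follows from the Cauchy–Schwarz inequality. This covers $k=0$.

For $k\ge1$, apply this argument with $t_0>0$ to $\vartheta(s/t)g$, where $\vartheta$ vanishes on $[0,1]$ and equals 1 on $[2,\infty)$. Let $t_0\to0$, and then $t\to0$. As $a>0$, we have $|\bar\partial s|_\Theta\lesssim s$ near the boundary on $\operatorname{supp}\chi_1$. The derivative of $\vartheta$ therefore contributes $O(\int_{s<2t}|f|^2e^\psi)$, which tends to 0.

*Step 3: absorption.* Put $b'=b\theta_1^2$ and $x=s/(s+t_1)$. Since $u$ is holomorphic and $\theta_0=1$ on $\operatorname{supp}\chi_1$,
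$$\bar\partial g=e^\psi\Big(\mathbf 1_{s<s_0/2}\,\chi_1f\,(k-a-b'x)\frac{\bar\partial s}s+R\Big),\qquad|R|_\omega\lesssim(1+\ell_0)\,m\,\mathbf 1_{\operatorname{supp}\chi_1}.$$
On the support of the first term, $\Theta\ge(1-\eta)(a+b'x^2)|\partial s|^2/s^2$. Our choice of $(a,b)$ gives
$$(k-a-b'x)^2\le\tfrac34(a+b'x^2).$$
For $k=0$ this is because $b'\le\frac34$. For $k\ge1$, the left side is at most $\frac9{16}$ and $a\ge\frac34$. So the first term, taken alone, contributes at most $\frac3{4(1-\eta)}J$ to $\int|\bar\partial g|^2_\Theta e^{-\varphi}$.

Next, $m\lesssim|f|+m'$, so (6.4) gives $\int_{\operatorname{supp}\chi_1}m^2e^\psi\lesssim J+1$. Moreover $|R|^2_\Theta\lesssim s^\varepsilon(1+\ell_0)^2m^2$, and $s^\varepsilon(1+\ell_0)^2\to0$ as $s\to0$. Splitting the integral at a small fixed value of $s$, we get
$$\int|R|_\Theta^2e^\psi\le\eta^2J+C.$$

Now (6.5) yields
$$J\le e^{\eta/2}\Big(\sqrt{\tfrac3{4(1-\eta)}}+\eta\Big)(J+C')\le0.9\,(J+C').$$
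Hence $J\lesssim1$. Letting $t_1\to0$ and using (6.4) for the lower order terms of $f$, we obtain (6.3). ∎

### 6.3. Proof of Theorem 6.1

Work in the chart $B(\pi z,A\tau)$, with $A$ so large that $z$ and $w$ lie in $\frac12B$. By (4.1), each $L\in E$ is $F(L,\pi z,\tau)^{1/2}$ times a bounded combination of the $X_i$. It therefore suffices to bound the $\zeta$-derivatives of $K_B$ by $C\mathcal V^{-1}$.

Let $k_z,k_w\in A^2(\Omega)$ represent the functionals $h\mapsto\partial_\zeta^\mu h(z)$ and $h\mapsto\partial_\zeta^\nu h(w)$. We must show that $|\langle k_z,k_w\rangle|\lesssim\mathcal V^{-1}$. Fix a small constant $c_1$.

If $d(z),d(w)\ge c_1\tau$, then Cauchy's estimates give $\|k_z\|,\|k_w\|\lesssim\mathcal V^{-1/2}$, and we are done.

Otherwise $|\zeta(z)-\zeta(w)|\gtrsim1$. Indeed, if this distance were small, then $d(z)/\tau$, $d(w)/\tau$ and $\operatorname{dist}_\tau(\pi z,\pi w)$ would all be small, contrary to the definition of $\tau$. Choose $\zeta$-balls $U_z,U_w$ of fixed radius, centered at $z,w$, whose doubles are disjoint and contained in $B$. Let $\chi_z,\chi_w$ be cut-offs supported in these doubles and equal to 1 on $U_z,U_w$.

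If $g\in L^2$ vanishes on $U_z$, Proposition 6.1 applies to $P_Bg-g$. It gives $|\langle g,k_z\rangle|\lesssim\mathcal V^{-1/2}\|g\|$. Thus
$$\|k_z\|_{L^2(\Omega\setminus U_z)}\lesssim\mathcal V^{-1/2}.$$
The function $v=(1-P_B)(\chi_zk_z)$ is the minimal solution of $\bar\partial v=k_z\bar\partial\chi_z$. By (H) with the weight $\Phi$, $\|v\|\lesssim\mathcal V^{-1/2}$. Since $v=-P_B(\chi_zk_z)$ on $U_w$, Proposition 6.1 gives
$$|\langle\chi_zk_z,k_w\rangle|=|\partial^\nu_\zeta v(w)|\lesssim\mathcal V^{-1}.$$
The same estimates hold with $z$ and $w$ exchanged. Hence each term of
$$\langle k_z,k_w\rangle=\langle\chi_zk_z,k_w\rangle+\langle k_z,\chi_wk_w\rangle+\langle(1-\chi_z-\chi_w)k_z,k_w\rangle$$
is $O(\mathcal V^{-1})$. This proves (2), and the upper bound in (1).

For the lower bound, take $w=z$, and let $\chi$ be a cut-off equal to 1 on a $\zeta$-ball of fixed radius around $z$. By (6.1), $2n\chi\log|\zeta-\zeta(z)|+C\Phi$ is pluri-subharmonic for a large constant $C$. With this weight, (H) gives $v$ with $\bar\partial v=\bar\partial\chi$, $v(z)=0$ and $\|v\|^2\lesssim\mathcal V$. The holomorphic function $\chi-v$ shows that $K_B(z,z)\gtrsim\mathcal V^{-1}$. ∎

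*Remark.* The balls $U_z$ and $U_w$ need not lie in the same chart, and one of them may be an interior euclidean ball. So, under the hypothesis of Theorem 6.2, all derivatives of $K_B$ are bounded on $\{|z-w|\ge c\}$, for every $c>0$.

### 6.4. The Bergman projection

Let $\mathfrak M$ be the maximal operator of the $\gamma$-balls near $p_0$. As area is doubling, $\mathfrak M$ is bounded on $L^p$ for $p>1$. It is also bounded on $L^p(L^2(dt/t))$ for $2\le p<\infty$. For these exponents, the proof in [FS71] uses only Vitali's covering lemma.

Let $z=(x,t)$ and $w=(y,t')$ be near $p_0$. Theorem 6.1 gives $|\nabla_z^mK_B|\lesssim\tau^{-m}\mathcal V(x,\tau)^{-1}$, and $|z-w|\lesssim\tau^\varepsilon$. Summing over dyadic values of $\gamma(x,y)$, we get, for $g$ supported near $p_0$ and $e\in\{0,1\}$,
$$\int|\nabla_z^mK_B(z,w)|\,|z-w|^e\,|g(y)|\,dS(y)\lesssim(t+t')^{-m-1+e\varepsilon}\,\mathfrak Mg(x).\tag{6.6}$$

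Assume now the hypothesis of Theorem 6.2. By (6.2), with $Y=-N$ near the boundary, $P_Bf=P_B(d^kD_kf)$ for a differential operator $D_k$ of order $k$ with smooth coefficients on $\overline\Omega$. By the Remark, only the points $w$ near $z$ matter, and for them we use (6.6). Up to a term $O(\|f\|_{L^p_k})$, we obtain locally
$$\|\nabla^kP_Bf(\cdot,t)\|_{L^p(dS)}\lesssim\int\frac{\|D_kf(\cdot,t')\|_{L^p(dS)}}{t+t'}\,dt'.$$
Hilbert's inequality shows that $P_B$ is bounded on $L^p_k$. Interpolation gives all $\sigma\ge0$.

Let $f$ have norm 1 in $\Lambda_\alpha$, and let $\alpha<k<m$. For $t=d(z)$, write $f=f_0+f_1$ with $\|f_0\|_\infty\lesssim t^\alpha$ and $\|f_1\|_{C^k}\lesssim t^{\alpha-k}$. Then
$$|\nabla^mP_Bf(z)|\lesssim\int_0^\infty\frac{t^\alpha+(t')^kt^{\alpha-k}}{(t+t')^{m+1}}\,dt'\lesssim t^{\alpha-m}.$$
By the Hardy–Littlewood lemma, $P_Bf\in\Lambda_\alpha$.

### 6.5. The Szegö projection

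Here we assume only the hypothesis at $p_0$. Fix a small neighborhood $W$ of $p_0$, contained in one chart of fixed scale, on which (6.6) holds. For $f\in L^2(\partial\Omega)$, let $u$ denote both $P_Sf$ and its holomorphic extension.

Let $\chi$ be a cut-off in $W$, and let $U$ be an open set relatively compact in the interior of $\{\chi=1\}$. In the canonical coordinates, put $\kappa_z(w)=\partial_z^\mu K_B(z,w)$. This function is anti-holomorphic in $w$ and smooth up to the boundary in $W$. Away from $\overline U$, its derivatives are bounded uniformly for $z\in U$.

**Lemma 6.2.** *Uniformly for $z\in U\cap\Omega$,*
$$\partial^\mu\partial_ju(z)=\rho_j(z)\int\kappa_z\,\chi f\,dS+\int\kappa_z\,(\rho_j-\rho_j(z))\,\chi u\,dS+O(\|f\|_2).$$

*Proof.* It suffices to prove the two relations
$$\int\kappa_z\chi(f-u)\,dS=O(\|f\|_2),\qquad\partial^\mu\partial_ju(z)=\int\kappa_z\rho_j\chi u\,dS+O(\|f\|_2).$$

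By (K) and Sobolev's embedding, $\bar\partial v=\bar\kappa_z\bar\partial\chi$ has a solution which is continuous on $\overline\Omega$ and bounded uniformly in $z$. The function $\chi\bar\kappa_z-v$ is in the Hardy space, hence orthogonal to $f-u$. This gives the first relation.

For the second, translate $u$ along the normal at $p_0$. The translates converge to $u$ in $L^2$ on $W\cap\partial\Omega$, so we may assume that $u$ is holomorphic near $\operatorname{supp}\chi\cap\overline\Omega$. Put $g=\chi\,\partial_ju$. The divergence theorem gives
$$\partial^\mu P_Bg(z)=\int_\Omega\kappa_z\chi\,\partial_ju=\int\kappa_z\rho_j\chi u\,dS+O(\|f\|_2).$$
It remains to bound $\partial^\mu(1-P_B)g(z)$.

Choose cut-offs $\theta_0\prec\theta$ in $W\setminus\overline U$, with $\theta_0=1$ on $\operatorname{supp}\nabla\chi$. Apply (H) with the weight of Lemma 6.1, taking $a=2$, $b=0$ and $t_0>0$ small enough. We obtain $v\in L^2$ with $\bar\partial v=\bar\partial g$ and
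$$\|(1-\theta)v\|+\|d\cdot v\|\lesssim\|d\cdot\bar\partial g\|+\|f\|_2\lesssim\|f\|_2,$$
the last inequality by Cauchy's estimates. Now $(1-P_B)g=(1-P_B)v$. The contribution of $(1-\theta)v$ is $O(\|f\|_2)$, by Proposition 6.1. Since $\bar Nd=-1$, the contribution of $\theta v$ is
$$-\int_\Omega\kappa_z\theta v=\int_\Omega d\cdot\bar N^t(\kappa_z\theta v)=O\big(\|d\cdot v\|+\|d\cdot\bar\partial v\|\big)=O(\|f\|_2).\qquad∎$$

Let $2\le p\le\infty$ and $\sigma>0$. Write $\mathfrak F^\sigma=L^p_\sigma(\partial\Omega)$ if $p<\infty$, and $\mathfrak F^\sigma=\Lambda_\sigma(\partial\Omega)$ if $p=\infty$.

**Proposition 6.2.** *If $\chi_1\prec\chi_2$ are cut-offs in $W$, then $\|\chi_1P_Sf\|_{\mathfrak F^\sigma}\lesssim\|\chi_2f\|_{\mathfrak F^\sigma}+\|f\|_2$.*

*Proof.* For a family $G=(G_t)$ of functions on $\partial\Omega$, indexed by $t$ in a small interval $(0,c)$, put
$$[G]_\beta=\Big\|\Big(\int_0^c|t^{-\beta}G_t|^2\frac{dt}t\Big)^{1/2}\Big\|_{L^p}\quad(p<\infty),\qquad[G]_\beta=\sup_tt^{-\beta}\|G_t\|_\infty\quad(p=\infty).$$
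The operator $\mathfrak M$ is bounded for these norms.

Fix an integer $k>\sigma+1$. For $g$ compactly supported in $W$, let $g_t$ be its smooth truncation to frequencies $\lesssim1/t$ in local coordinates, cut off inside $W$. Put
$$G_t(g)=|g-g_t|+t^{k-1}|\nabla^{\le k-1}g_t|+t^k|\nabla^{\le k}g_t|.$$
For $0<\beta\le\sigma$, the Littlewood–Paley description of $\mathfrak F^\beta$ [Tri83] gives two facts.

- **(i)** $[G(g)]_\beta\lesssim\|g\|_{\mathfrak F^\beta}$, and $\|G_t(g)\|_p\lesssim\|g\|_p$.
- **(ii)** For any smooth family $g^t$, $\ \|g\|_{\mathfrak F^\beta}\lesssim\big[\,|g-g^t|+t^k|\nabla^{\le k}g^t|\,\big]_\beta$.

For (i), sum the dyadic pieces of $g$. For (ii), the piece of frequency $1/t$ is dominated by the euclidean maximal function of the expression in brackets.

We estimate the two integrals of Lemma 6.2 at $z=(x,t)$, with $m=|\mu|\ge k$. In each of them, split $g=\chi f$ or $g=\chi u$ as $(g-g_t)+g_t$. For $g-g_t$, use (6.6) with $t'=0$. For $g_t$, the divergence theorem for $N$, followed by (6.2), gives
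$$\int_{\partial\Omega}\kappa_z\tilde g\,dS=\int_\Omega\kappa_z\,d^{k-1}D'_k\tilde g$$
for smooth $\tilde g$ supported in $W$, where $D'_k$ is a differential operator of order $k$.

In the first integral we take $\tilde g=g_t\circ\pi$, cut off in the normal direction. In the second we multiply this by $\rho_j-\rho_j(z)$, so that
$$|D'_k\tilde g(w)|\lesssim|z-w|\,|\nabla^{\le k}g_t(y)|+|\nabla^{\le k-1}g_t(y)|.$$
Applying (6.6) and integrating in $t'$, we obtain on $U$
$$t^{m+1}|\nabla^{m+1}u(x,t)|\lesssim\mathfrak MG_t(\chi f)(x)+t^\varepsilon\,\mathfrak MG_t(\chi u)(x)+t^{m+1}\|f\|_2.\tag{6.7}$$

Integrate along the normal and use Hardy's inequality. On a slightly smaller set, this gives for every integer $l>\beta$
$$[t^l\nabla^{\le l}u]_\beta\lesssim\|\chi f\|_{\mathfrak F^\beta}+[t^\varepsilon G(\chi u)]_\beta+\|f\|_2.\tag{6.8}$$
Now apply (ii) to the Taylor polynomials $u^t(x)=\sum_{i<k}(-t)^i\partial_t^iu(x,t)/i!$, multiplied by a cut-off. We have
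$$|u(x,0)-u^t(x)|\le\int_0^t(t')^{k-1}|\nabla^{\le k}u(x,t')|\,dt',\qquad t^k|\nabla^{\le k}u^t|\lesssim\sum_{l=k}^{2k-1}t^l|\nabla^{\le l}u(x,t)|.$$
By Hardy's inequality again, the local $\mathfrak F^\beta$ norm of $u$ is bounded by the right side of (6.8).

By (i), the term $[t^\varepsilon G(\chi u)]_\beta$ is controlled by $\|\chi u\|_p$ if $\beta<\varepsilon$. It is controlled by $\|\chi u\|_{\mathfrak F^{\beta'}}$ if $0<\beta'\le\sigma$ and $\beta'\ge\beta-\varepsilon$.

We iterate, with cut-offs nested between $\chi_1$ and $\chi_2$. Start from $u\in L^2$, and put $\beta_0=\frac12\min(\sigma,\varepsilon)$. If $u$ is locally in $L^q$, with $2\le q\le p$ and $q<\infty$, then it is locally in $L^q_{\beta_0}$. Sobolev's embedding then lowers $1/q$ by a fixed amount. After finitely many steps, $u$ is locally in $L^p$, and hence in $\mathfrak F^{\beta_0}$. Finitely many further steps, each gaining $\varepsilon$, give $\mathfrak F^\sigma$. ∎

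Let $\chi,\chi'$ be any cut-offs in $W$. By Proposition 6.2, $\chi P_S\chi'$ is bounded on $L^p_\sigma$ for $2\le p<\infty$ and $\sigma>0$. Its adjoint has the same form, so it is also bounded on $L^q_{-\sigma}$ for $1<q\le2$. Complex interpolation between these two families gives every $L^p_\sigma$ with $1<p<\infty$ and $\sigma\in\mathbb R$.

If $\chi\prec\chi'$, Proposition 6.2 also shows that $\chi P_S(1-\chi')f$ is smooth. This proves the $L^p_\sigma$ and $\Lambda_\alpha$ assertions of Theorem 6.3.

Under the hypothesis of Theorem 6.2, a partition of unity shows that $P_S$ is bounded on each $\mathfrak F^\sigma$. The same duality and interpolation give all the spaces $L^p_\sigma$.

### 6.6. The non-isotropic estimates

Let $0<\alpha<\varepsilon$, and let $f$ have norm 1 in $\Lambda_\alpha$ (in the case of Theorem 6.3, near $p_0$). By Section 6.4 and (6.8), the holomorphic function $u=P_Bf$ or $u=P_Sf$ satisfies $|\nabla u|\lesssim d^{\alpha-1}$ near $p_0$. We show that this implies $u\in\Gamma_\alpha$, following an idea of Stein [Ste73].

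Fix $L\in E_0$. Cauchy's estimates for $\partial_ju$, in the chart $B(x,At)$, give
$$|\partial_t(Lu)(x,t)|\lesssim t^{\alpha-1}F(L,x,t)^{1/2}.$$
For $t'\ge t$, we have $F(L,x,t')^{1/2}\le(t/t')^\varepsilon F(L,x,t)^{1/2}$. Since $\alpha<\varepsilon$, integration from a fixed depth yields
$$|Lu(x,t)|\lesssim t^\alpha F(L,x,t)^{1/2}.\tag{6.9}$$
This also holds for $L=N$.

Let $\delta=\gamma(x,y)$, and suppose first that $t\ge\delta$. In the chart $B(x,At)$, the points $x$ and $y$ are joined on $\partial\Omega$ by a curve of $\zeta$-length $\lesssim(\delta/t)^\varepsilon$. The flow of $\operatorname{Re}X_n$ carries it to depth $t$ and changes its length by a bounded factor. By (6.9),
$$|u(x,t)-u(y,t)|\lesssim t^\alpha(\delta/t)^\varepsilon\le\delta^\alpha.$$
The general case follows from this one and from $|u(x,t)-u(x,t')|\lesssim|t-t'|^\alpha$. This completes the proofs of Theorems 6.2 and 6.3. ∎

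## 7. Additional remarks

**7.1. Locally diagonalizable Levi form.** Condition EB$_1$ was used only to compare $F(\sum a_iL_i)$ with $\sum|a_i|^2F(L_i)$. If one basis satisfies EB$_2$ for all $(p,\delta)$, we can define $F$ by this sum, and the proofs are unchanged. Because of the truncation in the definition of $r_i$, it is even enough to have EB$_2$ with $F_i+1$ in place of $F_i$.

For a basis diagonalizing the Levi form at a point of finite type, these bracket estimates are proved in [CD06a], and $c_{ij}=0$ for $i\ne j$. Theorems 5.1 and 6.3 therefore recover the improvement of [FKM90] given in [CD14].

**7.2. Scope.** Condition (2) of Definition 5.1 was not used in Section 6. Theorem 6.3 is slightly more general than its counterpart in [CD14], which assumes strongly extremal bases. We have not treated the invariant metrics or the other examples of that paper, nor its auxiliary local domain, which our proof does not need.
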